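# A short proof of emergence of regularity for McKean–Vlasov particle systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crowell proved that every limit point of the empirical measures of a McKean–Vlasov particle system with common noise has a density in a fractional Sobolev space, with a moment bound. We give a short, self-contained proof. It rests on one convolution inequality, derived on the finite system and then integrated against the heat kernel. The proof gives explicit exponents and the optimal rate as $t\downarrow0$, and it needs no time regularity of the coefficients. A separate last section shows that the density is in fact Hölder continuous at all positive times.

## 1. Introduction

### Setting

Fix $T<\infty$ and $x_0\in\mathbb R^d$. For each $n$, take any weak solution of

$$
X^i_t=x_0+\int_0^t b_u(X^i_u,\mu^n_u)\,du+\int_0^t\sigma_u(X^i_u,\mu^n_u)\,dB^i_u+\int_0^t\bar\sigma_u(X^i_u,\mu^n_u)\,dZ_u,
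\qquad \mu^n_t=\frac1n\sum_{i=1}^n\delta_{X^i_t}.
\tag{1}
$$

Here $(B^1,\dots,B^n,Z)$ is a standard Brownian motion in $(\mathbb R^d)^n\times\mathbb R^m$ for a filtration $(\mathcal G_t)$ and a probability $\mathbb P$. The dependence of these objects on $n$ is suppressed. The coefficients are bounded and measurable, and there are $\kappa,\beta,L>0$ such that

$$
\sigma_t\sigma_t^\top(x,\mu)\ge\kappa I,
\tag{E}
$$

$$
|\sigma_t(x,\mu)-\sigma_t(y,\nu)|+|\bar\sigma_t(x,\mu)-\bar\sigma_t(y,\nu)|\le L\big(|x-y|^\beta+W_1(\mu,\nu)^\beta\big),
\tag{H}
$$

where $W_1$ is the Kantorovich–Rubinstein distance. For bounded coefficients, (H) with $\beta>1$ implies (H) with $\beta=1$, so we take $\beta\le1$. These are the assumptions of [1], except that [1] also requires $\bar\sigma$ to be Hölder continuous in time.

Let $\mathcal S$ be the Schwartz space on $\mathbb R^d$. Give $\Omega=C([0,T];\mathcal S')$ the topology of convergence uniformly in time and on bounded subsets of $\mathcal S$. Let $\Lambda$ be the canonical process, and let $\mathcal F$ be the $\sigma$-field generated by the pairings $\Lambda_t[\phi]$, $\phi\in\mathcal S$.

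Throughout, $\mathbf P$ is an arbitrary narrow cluster point of the laws of $\mu^n$ on $\Omega$. The only property of $\mathbf P$ that we use is

$$
\mathbf E\,F(\Lambda)\le\limsup_{n\to\infty}\mathbb E\,F(\mu^n)
\quad\text{for bounded, continuous, $\mathcal F$-measurable }F:\Omega\to\mathbb R .
\tag{2}
$$

For $1<r<\infty$, let $r'$ be the conjugate exponent and $\|\cdot\|_r$ the norm of $L^r(\mathbb R^d)$. The Bessel potential space $H^w_r$ has norm $\|\lambda\|_{H^w_r}=\|J^w\lambda\|_r$, where $J^w=(1-\Delta)^{w/2}$. We set this norm equal to $\infty$ on $\mathcal S'\setminus H^w_r$. For $w>0$ we have $H^w_r\subset L^r$, so a measure in $H^w_r$ has a density, with which we identify it.

### The theorem

**Theorem 1.** *Let $w>0$ and $1<r<\infty$ satisfy*

$$
\gamma:=\frac w2+\frac d{2r'}<\delta:=\frac{\beta}{3+\beta},
$$

*and let $1\le q<\infty$.*

**(a)** *For every $t\in(0,T]$, $\Lambda_t$ is $\mathbf P$-a.s. a probability measure with a density $p(t)\in H^w_r$, and*

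$$
\big(\mathbf E\,\|p(t)\|_{H^w_r}^q\big)^{1/q}\le C\,t^{-\gamma}.
\tag{3}
$$

*The constant depends only on $w,r,q,d,m,T,\kappa,\beta,L$ and the bounds on the coefficients. In particular, it does not depend on $t$ or $\mathbf P$.*

**(b)** *The map $p:(0,T]\to L^q(\mathbf P;H^w_r)$ is strongly measurable. There is a strongly measurable $\bar p:(0,T]\times\Omega\to H^w_r$ such that, for $\mathbf P$-a.e. $\omega$,*

$$
\bar p(t,\omega)=d\Lambda_t(\omega)/dx\quad\text{for almost all }t.
$$

*It is unique up to $dt\otimes\mathbf P$-null sets, and it can be chosen so that $\bar p(t,\cdot)=p(t)$ a.s. for every $t$.*

The condition $\gamma<\delta$ holds whenever $w$ is small and $r$ is close to $1$. Also $0<\gamma<1/4$ and $t^{-\gamma}\le(1\wedge t)^{-\gamma}$. Thus Theorem 1 contains every assertion of Crowell's main theorem [1, Theorem 1.5].

The exponent in (3) cannot be improved. If $b=0$, $\bar\sigma=0$ and $\sigma=I$, then $\Lambda_t=\mathcal N(x_0,tI)$, whose $H^w_r$ norm is of exact order $t^{-\gamma}$ as $t\downarrow0$.

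### Previous work

Fournier and Printems [4] introduced the idea of proving absolute continuity by freezing the coefficients on a short interval $[t-\varepsilon,t]$, with $\varepsilon$ adapted to the spatial scale under study. It was developed by Debussche and Romito [5], Bally and Caramellino [6], and Romito [7]. A version for conditional laws appears in [8].

Crowell [1] brought this idea to particle systems, observing that the frozen particles are conditionally independent Gaussians. He continued this work in [2, 3]. We use both the freezing and his observation.

The proof in [1] is the only one I know of for the theorem. It passes the frozen approximation itself to the limit and then interpolates path by path. This requires:

- tightness of a two-parameter process on an enlarged path space [1, §2];
- identification of its limit as a Gaussian mixture, using a Skorokhod representation [1, §3];
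- a pathwise error bound along a geometric sequence of scales [1, §4];
- a real interpolation theorem tailored to that sequence, with Besov embeddings [1, §5];
- a projection back to the original space [1, §6].

### What is new

None of these five steps is needed here, for two reasons.

First, we convolve with a fixed kernel and take norms and moments *before* letting $n\to\infty$. The frozen particles then drop out, leaving an inequality about the law of $\mu^n_t$ alone, which passes to the limit by (2). This gives Proposition 3.

Second, $J^w$ is an explicit integral of such convolutions. Minkowski's inequality therefore turns Proposition 3 directly into (3).

The only stochastic estimates used are the Burkholder–Davis–Gundy (BDG) inequality and the variance of a sum of independent variables. No result of [1] is used. The proof also removes the time regularity of $\bar\sigma$, a possibility raised in [1, §7.3].

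Sections 2–4 contain the whole proof of Theorem 1. Section 5 proves a strengthening and is not needed for it.

## 2. Preliminaries

Since $L^q$ norms increase with $q$, we may assume $q\ge\max(2,r)$. We write $\|\cdot\|_{L^q}$ for the norm of $L^q(\mathbb P)$. For a random function $f$ on $\mathbb R^d$ defined on $\Omega$, put

$$
\|f\|_{q,r}=\big(\mathbf E\|f\|_r^q\big)^{1/q}.
$$

Constants $C$ depend only on the quantities listed in Theorem 1. Let $g_h$ be the density of $\mathcal N(0,2hI)$, so that $\hat g_h(\xi)=e^{-h|\xi|^2}$. We often use that $\|\psi*\nu\|_r\le\|\psi\|_r$ for a probability measure $\nu$.

For a Brownian motion $W$ and a bounded progressive integrand $U$, the BDG and Jensen inequalities give

$$
\Big\|\sup_{s\le v\le t}\Big|\int_s^vU_u\,dW_u\Big|\Big\|_{L^q}\le C(t-s)^{1/2}\sup_{s\le u\le t}\|U_u\|_{L^q}.
\tag{4}
$$

Since the coefficients are bounded, it follows that

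$$
\Big\|\sup_{s\le u\le t}|X^i_u-X^i_s|\Big\|_{L^q}\le C(t-s)^{1/2}.
\tag{5}
$$

**Lemma 2.** *$\mathbf P$-a.s., $\Lambda_t$ is a probability measure for all $t$.*

*Proof.* For $0\le\phi\in\mathcal S$, apply (2) to $F=1\wedge\sup_t(\Lambda_t[\phi])^-$. This shows that a.s. $\Lambda_t[\phi]\ge0$ for all $t$. By separability of $\mathcal S$, a.s. every $\Lambda_t$ is a positive distribution, hence a measure.

Next take $\chi_R\in C_c^\infty$, $R\in\mathbb N$, with $0\le\chi_R\uparrow1$ and $\chi_R(x)=1$ for $|x-x_0|\le R$. Let $F_R=1\wedge\sup_t|1-\Lambda_t[\chi_R]|$. By (2) and (5),

$$
\mathbf EF_R\le\sup_{n,i}\,\mathbb P\Big(\sup_t|X^i_t-x_0|>R\Big)\le C/R .
$$

By Fatou's lemma, $\liminf_R F_R=0$ a.s. Hence a.s. every $\Lambda_t$ has mass one. ∎

## 3. The convolution inequality

**Proposition 3.** *For all $\psi\in\mathcal S$ and $0<\varepsilon\le t\le T$,*

$$
\|\psi*\Lambda_t\|_{q,r}\le\|\psi*g_{\kappa\varepsilon/2}\|_r+C\varepsilon^{(1+\beta)/2}\|\nabla\psi\|_r .
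\tag{6}
$$

*Proof.* **Freezing.** Fix $n$, put $s=t-\varepsilon$, and define

$$
Y^i=X^i_s+\int_s^t\bar\sigma_u(X^i_s,\mu^n_s)\,dZ_u+\int_s^t\sigma_u(X^i_s,\mu^n_s)\,dB^i_u .
$$

Let $u\in[s,t]$. We have $W_1(\mu^n_u,\mu^n_s)\le\frac1n\sum_j|X^j_u-X^j_s|$. So by (H), (5) and Jensen's inequality, the frozen integrands differ from those in (1) by at most $C\varepsilon^{\beta/2}$ in $L^q$. The drift contributes at most $C\varepsilon$. By (4),

$$
\|X^i_t-Y^i\|_{L^q}\le C\varepsilon^{(1+\beta)/2}.
\tag{7}
$$

**Conditioning.** Let $\mathcal H$ be generated by $\mathcal G_s$, the increments of $Z$ on $[s,t]$, and the null sets. The first two terms of $Y^i$ are $\mathcal H$-measurable; call their sum $m_i$. The increments of $B^1,\dots,B^n$ on $[s,t]$ are independent of each other and of $\mathcal H$, and their integrands are $\mathcal H$-measurable.

Hence, given $\mathcal H$, the $Y^i$ are independent with laws $\mathcal N(m_i,\Sigma_i)$, where by (E)

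$$
\Sigma_i=\int_s^t\sigma_u\sigma_u^\top(X^i_s,\mu^n_s)\,du\ge\kappa\varepsilon I .
$$

The average of these laws is $g_{\kappa\varepsilon/2}*\nu$, where $\nu=\frac1n\sum_i\mathcal N(m_i,\Sigma_i-\kappa\varepsilon I)$ is a random probability measure. Therefore

$$
\psi*\mu^n_t=(\psi*g_{\kappa\varepsilon/2})*\nu+R_n+M_n,
\tag{8}
$$

where

$$
R_n(x)=\frac1n\sum_i\big(\psi(x-X^i_t)-\psi(x-Y^i)\big),
$$

$$
M_n(x)=\frac1n\sum_i\big(\psi(x-Y^i)-\mathbb E[\psi(x-Y^i)\mid\mathcal H]\big).
$$

The first term of (8) has $L^r$ norm at most $\|\psi*g_{\kappa\varepsilon/2}\|_r$. The second satisfies

$$
\|R_n\|_r\le\|\nabla\psi\|_r\,\frac1n\sum_i|X^i_t-Y^i|,
$$

which is controlled by (7).

For the third, $M_n(x)$ is an average of $n$ conditionally independent, conditionally centred variables bounded by $K=2\|\psi\|_\infty$. So $\mathbb E|M_n(x)|^q\le K^{q-2}\,\mathbb E|M_n(x)|^2\le K^q/n$. For any ball $D\subset\mathbb R^d$, Hölder's inequality then gives

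$$
\mathbb E\|M_n\|_{L^r(D)}^q\le|D|^{q/r}K^q/n\longrightarrow0 .
$$

Together, these bounds show that $\limsup_n\big(\mathbb E\|\psi*\mu^n_t\|_{L^r(D)}^q\big)^{1/q}$ is at most the right side of (6).

**The limit.** The set $\{\psi(x-\cdot):x\in D\}$ is bounded in $\mathcal S$, so $\lambda\mapsto\|\psi*\lambda\|_{L^r(D)}$ is a continuous seminorm on $\mathcal S'$. Apply (2) to

$$
F=\big(\|\psi*\Lambda_t\|_{L^r(D)}\wedge\|\psi\|_r\big)^q .
$$

By Lemma 2, the truncation a.s. has no effect. Letting $D\uparrow\mathbb R^d$ gives (6) by monotone convergence. ∎

## 4. Proof of Theorem 1

Put $a=d/(2r')$, so that $\gamma=a+w/2$. For $h>0$ define

$$
\psi_h=he^{-h}(1-\Delta)g_h .
$$

By scaling, $\|\nabla^jg_h\|_r=c_jh^{-a-j/2}$. Also $g_h*g_u=g_{h+u}$, and $(1+h)e^{-h}\le1$. Hence, for $h>0$ and $0<\varepsilon\le T$,

$$
\|\psi_h\|_r\le Ch^{-a},\qquad
\|\nabla\psi_h\|_r\le Ch^{-a-1/2},\qquad
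\|\psi_h*g_{\kappa\varepsilon/2}\|_r\le Ch^{-a}\,\frac h\varepsilon .
\tag{9}
$$

The next lemma is the classical heat semigroup formula for a fractional power.

**Lemma 4.** *For $0<w<2$ and every finite signed measure $\lambda$,*

$$
\Gamma(1-\tfrac w2)\,\|\lambda\|_{H^w_r}\le\int_0^\infty h^{-w/2}\,\|\psi_h*\lambda\|_r\,\frac{dh}h .
$$

*Proof.* Write $A=1+|\xi|^2$. Then $\hat\psi_h(\xi)=hAe^{-hA}\ge0$, and

$$
\int_0^\infty h^{-w/2}\,\hat\psi_h(\xi)\,\frac{dh}h=\Gamma(1-\tfrac w2)\,A^{w/2}.
$$

Suppose the right side in the lemma is finite. Then $f=\int_0^\infty h^{-w/2}\,\psi_h*\lambda\,\frac{dh}h$ converges in $L^r$. Since $\hat\lambda$ is bounded, Fubini's theorem gives

$$
\int f\hat\phi\,dx=\Gamma(1-\tfrac w2)\int A^{w/2}\hat\lambda\,\phi\,d\xi\qquad(\phi\in\mathcal S).
$$

Thus $f=\Gamma(1-\frac w2)J^w\lambda$. ∎

### Part (a)

We claim that

$$
\|\psi_h*\Lambda_t\|_{q,r}\le Ch^{-a}\min\{1,(h/t)^\delta\}\qquad(h>0).
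\tag{10}
$$

For $h\ge t$ this follows from Lemma 2 and the first bound in (9).

For $h<t$, take $\varepsilon=t(h/t)^{1-\delta}\le t$. The number $\delta$ satisfies $(1-\delta)\frac{1+\beta}2-\frac12=\delta$. So (6) and (9) give

$$
\|\psi_h*\Lambda_t\|_{q,r}\le Ch^{-a}\Big(\frac h\varepsilon+\frac{\varepsilon^{(1+\beta)/2}}{h^{1/2}}\Big)=Ch^{-a}\,(1+t^{\beta/2})\,(h/t)^\delta ,
$$

which proves (10).

Lemma 4, Minkowski's integral inequality and (10) now yield

$$
\big(\mathbf E\|\Lambda_t\|_{H^w_r}^q\big)^{1/q}\le C\int_0^\infty h^{-\gamma}\min\{1,(h/t)^\delta\}\,\frac{dh}h=C\Big(\frac1{\delta-\gamma}+\frac1\gamma\Big)t^{-\gamma}.
$$

The norm on the left is measurable by (11) below. In particular, $\Lambda_t\in H^w_r$ a.s. Together with Lemma 2, this proves (a).

### Part (b)

Write $H=H^w_r$. Let $(f_j)$ be a sequence that is dense, for the topology of $\mathcal S$, in $\{f\in\mathcal S:\|f\|_{r'}\le1\}$. By the duality of $L^r$ and $L^{r'}$,

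$$
\|\lambda\|_H=\sup_j\big|\lambda[J^wf_j]\big|\qquad\text{for all }\lambda\in\mathcal S'.
\tag{11}
$$

Each $\Lambda_t(\omega)[\phi]$ is continuous in $t$ and measurable in $\omega$. Hence $(t,\omega)\mapsto\|\Lambda_t(\omega)-v\|_H$ is jointly measurable for every $v\in H$. Define

$$
\bar p(t,\omega)=\Lambda_t(\omega)\ \text{ if }\Lambda_t(\omega)\in H,\qquad\bar p(t,\omega)=0\ \text{ otherwise}.
$$

By (a), $\bar p(t,\cdot)=p(t)$ a.s. for every $t$.

A map into a separable Banach space is strongly measurable if its distance to every fixed point is measurable. Indeed, it is the pointwise limit of its nearest point among the first $N$ terms of a dense sequence. This criterion applies to $\bar p$, since $H\cong L^r$ is separable.

It also applies to $p$. The space $L^q(\mathbf P;H)$ is separable because $\mathcal F$ is generated by countably many $\Lambda_t[\phi]$. For each $V\in L^q(\mathbf P;H)$, the map $t\mapsto\mathbf E\|\bar p(t,\cdot)-V\|_H^q$ is measurable by Tonelli's theorem.

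Finally, by (a), every $t$-section of the measurable set $\{(t,\omega):t>0,\ \Lambda_t(\omega)\notin H\}$ is $\mathbf P$-null. By Fubini's theorem, for a.e. $\omega$ the function $\bar p(t,\omega)$ is the density of $\Lambda_t(\omega)$ for a.e. $t$. Any two jointly measurable functions with this property agree $dt\otimes\mathbf P$-a.e., again by Fubini. This completes the proof of Theorem 1. ∎

## 5. A complement: Hölder continuous densities at all times

A finer bound on the term $R_n$ in (8) removes the restriction that $r$ be close to $1$. To my knowledge the following statement is new. Continuity in time with values in $L^r$, for $r$ near $1$, appears in a related setting in [3].

**Theorem 5.** *The conclusions of Theorem 1 hold for all $0<w<\beta$ and $1<r<\infty$, with $\gamma=\frac w2+\frac d{2r'}$. Moreover, $\mathbf P$-a.s. the map $t\mapsto\Lambda_t$ is continuous from $(0,T]$ to $H^w_r$.*

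The Sobolev embedding theorem states that $H^w_r\hookrightarrow C_b^{\,w-d/r}$ when $0<w-d/r<1$. Consequently, almost surely, $\Lambda_t$ has for *every* $t>0$ a bounded density that is Hölder continuous of every order less than $\beta$. This density is jointly continuous in $(t,x)$.

*Proof.* Keep $a=d/(2r')$. Fix $\alpha\in(w/2,\beta/2)$, put $\theta=(\beta-2\alpha)/(3+\beta)$, and fix an integer $k\ge(a+\alpha)/\theta$. Redefine

$$
\psi_h=h^ke^{-h}(1-\Delta)^kg_h .
$$

By the same computations as before, (9) holds with $(h/\varepsilon)^k$ in place of $h/\varepsilon$, and Lemma 4 holds with $\Gamma(k-\frac w2)$ in place of $\Gamma(1-\frac w2)$.

Each component of $\sqrt h\,\nabla\psi_h(x)$ is $g_h(x)$ times a polynomial in $x/\sqrt h$, with coefficients bounded uniformly in $h$. Therefore

$$
\sqrt h\,|\nabla\psi_h(x+y)|\le C_0\,g_{2h}(x)\qquad\text{for }|y|\le\sqrt h .
\tag{12}
$$

For fixed $t$, let $N(h)=\|g_h*\Lambda_t\|_{q,r}$. It is finite by Lemma 2, and nonincreasing in $h$ by the semigroup property.

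**Step 1: an estimate in terms of $N$.** Let $h\le t$, $z=h/t$ and $\varepsilon=tz^{1-\theta}$. By the choice of $\theta$,

$$
\frac h\varepsilon=z^\theta,\qquad\frac{\varepsilon^{(1+\beta)/2}}{z^\alpha\sqrt h}=t^{\beta/2}z^\theta .
$$

Use (8) with $\psi=\psi_h$. Call the index $i$ *bad* if $|X^i_t-Y^i|>z^\alpha\sqrt h$, and let $\pi_n$ be the fraction of bad indices. Markov's inequality and (7), with $kq$ in place of $q$, give $\mathbb P(i\text{ is bad})\le Cz^{kq\theta}$. Hence $\|\pi_n\|_{L^q}\le Cz^{k\theta}$. Applying (12) to the other indices gives

$$
\|R_n\|_{L^r(D)}\le C_0z^\alpha\|g_{2h}*\mu^n_t\|_{L^r(D)}+2\pi_n\|\psi_h\|_r .
$$

Define the continuous functional

$$
G(\lambda)=\big(\|\psi_h*\lambda\|_{L^r(D)}-C_0z^\alpha\|g_{2h}*\lambda\|_{L^r(D)}\big)^+ .
$$

Bounding the other two terms of (8) as before, we get

$$
\limsup_n\|G(\mu^n_t)\|_{L^q}\le Ch^{-a}z^{k\theta}\le Ct^{-a}z^\alpha .
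$$

Apply (2) to $(G(\Lambda_t)\wedge\|\psi_h\|_r)^q$, where again the truncation a.s. has no effect. Letting $D\uparrow\mathbb R^d$ and using $N(2h)\le N(h)$ gives

$$
\|\psi_h*\Lambda_t\|_{q,r}\le C(h/t)^\alpha\big(N(h)+t^{-a}\big)\qquad(h\le t).
\tag{13}
$$

**Step 2: a bound on $N$.** Taking Fourier transforms shows that

$$
e^{-h}g_h=\frac1{(k-1)!}\int_h^\infty\Big(1-\frac hu\Big)^{k-1}\psi_u\,\frac{du}u .
$$

Let $h\le\tau\le t$, and convolve this identity with $\Lambda_t$. Use (13) for $u\le\tau$, and $\|\psi_u\|_r\le Cu^{-a}$ for $u>\tau$. This gives

$$
N(h)\le C(\tau/t)^\alpha\big(N(h)+t^{-a}\big)+C\tau^{-a}.
$$

Choose $\tau=ct$, with $c\in(0,1]$ so small that $Cc^\alpha\le\frac12$. Then $N(h)\le Ct^{-a}$ for $h\le ct$, and by monotonicity for all $h$. Inserting this in (13), and using (9) for $h>t$, we obtain

$$
\|\psi_h*\Lambda_t\|_{q,r}\le Ct^{-a}\min\{1,(h/t)^\alpha\}\qquad(h>0).
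\tag{14}
$$

Since $0<w/2<\alpha$, Lemma 4 and Minkowski's inequality give (3). The proof of part (b) is unchanged.

**Step 3: continuity in time.** Fix $t_0>0$ and $s,t\in[t_0,T]$. Constants may now depend on $t_0$. We have

$$
\|\psi_h*(\mu^n_t-\mu^n_s)\|_r\le\|\nabla\psi_h\|_r\,\frac1n\sum_i|X^i_t-X^i_s| .
$$

Use (5), and pass to the limit as in Proposition 3, truncating at $2\|\psi_h\|_r$. Together with (14), this yields

$$
\|\psi_h*(\Lambda_t-\Lambda_s)\|_{q,r}\le C\min\big\{h^\alpha,\ h^{-a-1/2}|t-s|^{1/2}\big\}.
$$

By Lemma 4 and Minkowski's inequality,

$$
\big(\mathbf E\|\Lambda_t-\Lambda_s\|_{H^w_r}^q\big)^{1/q}\le C|t-s|^\rho,\qquad\rho=\frac{\alpha-w/2}{2\alpha+2a+1}>0 .
$$

The exponent $\rho$ does not depend on $q$, so we may take $q>1/\rho$. Kolmogorov's continuity theorem then gives a modification of $\Lambda$ on $[t_0,T]$ with continuous paths in $H^w_r$.

Almost surely, this modification agrees with $\Lambda$ at all rational times. Both are continuous in $\mathcal S'$, so they agree on all of $[t_0,T]$. Letting $t_0\downarrow0$ along a sequence completes the proof. ∎
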